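# Minimax and tail-adaptive Bayesian nonparametric inference for species-sampling problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Species-sampling problems ask what $m$ further observations will reveal about a population from which $n$ individuals have been sampled. Without assumptions on the population, the number of unseen species is predictable only for $m=o(n\log n)$, at a rate that deteriorates with $m/n$. Under a power-law tail, as built into the Pitman–Yor prior, it is predictable more accurately and much further ahead, but procedures that assume such a tail can be inconsistent when it is absent. We construct an explicit species sampling prior, depending on neither $n$ nor $m$, whose posterior is optimal in both settings up to logarithmic factors. Uniformly over all discrete populations, it attains the minimax rates for the missing mass and the number of unseen species, and it gives the same rates for coverage probabilities, unseen prevalences and coverages of prevalences. If the population has a power-law tail of unknown index $\alpha$, the same posterior attains the faster minimax rate of that class, and it remains consistent until $\log(m/n)$ is nearly of order $n^{\alpha/2}$. The proofs rest on a local inequality for the Poisson mixture likelihood. This inequality also shows that nonparametric maximum likelihood predicts the unseen at the minimax rate, again up to logarithmic factors.

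## 1 Introduction

How many new species will be found if a sample of size $n$ is enlarged by $m=\lambda n$ individuals? The question goes back to Fisher et al. (1943) and Good and Toulmin (1956), and it belongs to a family known as species-sampling problems (SSPs). Balocchi et al. (2022) organize this family around three targets:

- Q1) the coverage probabilities, that is, the total probability of the species seen $r$ times, which for $r=0$ is the missing mass (Good, 1953);
- Q2) the number of unseen species, and the number of those that will appear a given number of times (Efron and Thisted, 1976);
- Q3) the coverages of prevalences, that is, the number of species seen $r$ times that will be seen again (Thisted and Efron, 1987).

A first line of work makes no assumption on the population. The minimax root mean squared error for the missing mass is of order $n^{-1/2}$ (Rajaraman et al., 2017). The number of unseen species can be predicted with error $o(m)$ if and only if $\lambda=o(\log n)$ (Orlitsky et al., 2016). For fixed $\lambda>1$ its minimax root mean squared error is $n^{\lambda/(1+\lambda)}$ up to powers of $\log n$ (Polyanskiy and Wu, 2019, Theorem 11), and Eriksson (2026) has improved the logarithmic factor in the upper bound. For Q3, the related problem of disclosure risk is studied by Camerlenghi et al. (2021), while Balocchi et al. (2022) point out the absence of guarantees for general $r$.

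A second line assumes a power-law tail of index $\alpha\in(0,1)$. Favaro and Naulet (2023) show that the minimax relative error for the unseen is then $n^{-\alpha/2}\log\lambda$, up to powers of $\log n$. The Bayesian nonparametric (BNP) approach of Lijoi et al. (2007) is usually applied with the Pitman–Yor process (PYP) prior, which builds in this tail. Balocchi et al. (2022) present that approach as a complement to the assumption-free theory, and they study the estimation of the PYP parameters when the tail assumption holds.

The user must therefore choose. The first theory gives up the benefit of a regular tail, and the second gives no protection when the tail is irregular. To our knowledge, no species sampling prior has been shown to attain the assumption-free rates, and no procedure has been shown to attain the rates of both theories.

### 1.1 Our contributions

We show that one prior does both. It is a mixture of Poisson–Kingman models whose Lévy measure is built from a random number of layers, each being an atom or a piece of a stable Lévy measure.

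Theorem 1 concerns arbitrary populations. The posterior has error $n^{-1/2}$ for Q1 and error $\bar K_n^{\lambda/(1+\lambda)}$ for Q2 and Q3, up to logarithmic factors, where $\bar K_n\le n$ is the expected number of observed species. It predicts the unseen over the whole optimal range $\lambda=o(\log n)$. Theorem 2 concerns power-law populations, for which the same posterior attains the rate and the range of Favaro and Naulet (2023), up to logarithmic factors.

The main difficulty is that SSPs depend on the rare species, whereas the posterior must fit all species. The redundancy of the full model is at least of order $n^{1/3}$ (Acharya et al., 2012). A contraction argument that treats the whole likelihood at once pays this cost, which is too large to give the exponent $\lambda/(1+\lambda)$. Theorem 3 avoids it. It shows that the fit to the rare species can be repaired, at a polylogarithmic cost, however badly the frequent species are fitted.

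The closest results on Poisson mixtures concern empirical Bayes problems. Han et al. (2025) analyze nonparametric maximum likelihood for competitive distribution estimation. Favaro et al. (2026) and Cannella et al. (2026) obtain guarantees for minimum-distance and hierarchical Bayes procedures, with tail or support conditions on the mixing distribution. We also borrow several techniques:

- the latent variable of James et al. (2009);
- moment matching, as in Ghosal and van der Vaart (2001);
- the three-lines argument of Polyanskiy and Wu (2019);
- control of the derivatives of a mixture by the mixture itself, an idea of Jiang and Zhang (2009);
- comparison of posterior masses by mapping bad parameters to better ones, as in Hoffmann et al. (2015).

### 1.2 Organization of the paper

Section 2 defines the prior and describes its posterior. Sections 3 and 4 state the results for arbitrary and power-law populations. Section 5 presents the likelihood inequality, and Section 6 discusses limitations. All proofs are in the Supplementary Material.

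## 2 The BNP species sampling framework

Let $X_1,\dots,X_{n+m}$ be i.i.d. from a discrete distribution $p=(p_j)$, with only $\mathbf X_n=(X_1,\dots,X_n)$ observed. Let $N_{j,n}$ and $N_{j,m}$ be the frequencies of species $j$ in the observed and in the additional sample. The profile $\mathbf M=(M_k)_{k\ge1}$ records the number $M_k$ of species observed $k$ times. We write $\bar K_n=\mathbb E_p\sum_kM_k$, $\lambda=m/n$ and $\ell=\log n$. For $r\ge0$ and $s\ge1$ define

$$
\mathfrak p_{r,n}=\sum_jp_j\mathbf 1(N_{j,n}=r),\qquad \mathfrak g_{r,s}=\sum_j\mathbf 1(N_{j,n}=r)\mathbf 1(N_{j,m}\ge s).
$$

The $\mathfrak p_{r,n}$ are the coverage probabilities. The number of unseen species is $\mathfrak u_{n,m}=\mathfrak g_{0,1}$, and the unseen prevalence of order $s$ is $\mathfrak g_{0,s}-\mathfrak g_{0,s+1}$. The coverage of prevalence of order $r$ is $\mathfrak g_{r,1}$, and the disclosure risk is $M_1-\mathfrak g_{1,1}$.

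A superscript $\sharp$ denotes a posterior draw of such a quantity. It is obtained by drawing a population from the posterior given $\mathbf X_n$, and then $m$ observations from that population. Probabilities in our theorems refer to the sample from the true $p$ together with this draw.

### 2.1 The layered Poisson–Kingman prior

Fix $\gamma\ge1$. For an integer $h\ge1$ define the weight function

$$
\chi_h(v)=\begin{cases}1,&v\le1/16,\\ \{1+(4v)^h\}^{-1},&1/16<v<1,\\ 0,&v\ge1.\end{cases}
$$

A *layer* is a random map on measures on $(0,1]$. It has four independent parameters:

- a location $W$, such that $\log(1/W)$ has density proportional to $e^{-t^\gamma}$ on $(0,\infty)$;
- a size $S$, with density $(1+z)^{-2}$ on $(0,\infty)$;
- a discount $\beta$, uniform on $(0,1)$;
- a sharpness $H$, with $\Pr[H=h]=1/\{h(h+1)\}$ for $h\ge1$.

With probability $1/2$ the layer is *atomic*, and it maps $\rho$ to $\rho+S\delta_W$. Otherwise it is *stable*, and it maps $\rho$ to

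$$
\{1-\chi_H(w/W)\}\rho(\mathrm dw)+\chi_H(w/W)\,SW^\beta w^{-1-\beta}\mathrm dw .
$$

Thus a stable layer overwrites the lower end of $\rho$ with a stable Lévy measure. The blending resembles logistic stick-breaking (Ren et al., 2011), applied here to Lévy measures.

Let $\Pr[I=i]=2^{-i-1}$ for $i\ge0$, and let $\rho$ result from applying $I$ independent layers in succession to the zero measure. Given $\rho$, let $(Y_j)_{j\ge1}$ be the points of a Poisson process with intensity $\rho$. Add one species with $Y_0=1$, which fixes the scale. Since

$$
\int w\rho(\mathrm dw)\le\sum_{i\le I}\frac{S_i}{1-\beta_i},\tag{1}
$$

the total $T=\sum_{j\ge0}Y_j$ is finite. The prior $\mathrm{LPK}(\gamma)$ is the law of the probabilities $P_j=Y_j/T$, attached to i.i.d. non-atomic labels. Apart from the added species, it is a mixture of the Poisson–Kingman models of Pitman (2003).

### 2.2 The posterior distribution

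Put $f_x(k)=e^{-x}x^k/k!$. For a measure $\sigma$ on $(0,\infty)$ and $k\ge1$ let

$$
\mu_k(\sigma)=\int f_x(k)\sigma(\mathrm dx),\qquad \psi(\sigma)=\sum_{k\ge1}\mu_k(\sigma)=\int(1-e^{-x})\sigma(\mathrm dx),
$$

$$
\mathcal L(\sigma;\mathbf M)=e^{-\psi(\sigma)}\prod_{k\ge1}\frac{\mu_k(\sigma)^{M_k}}{M_k!}.
$$

We use $\mu_k$ for signed measures as well.

In the Bayesian model, let $G\sim\mathrm{Gamma}(n,1)$ be independent of everything else. Put $u=G/T$ and $x_j=uY_j$, and let $\nu$ be the image of $\rho$ under $w\mapsto uw$. On this scale a layer has location $y=uW$ and acts only on $(0,y]$. It either adds $S\delta_y$, or blends in $Sy^\beta x^{-1-\beta}\mathrm dx$ with weight $\chi_H(x/y)$.

Let $N_0$ be the frequency of species $0$. Let $\mathbf M'=\mathbf M-\mathbf e_{N_0}$ be the profile of the other species, where $\mathbf e_k$ is the $k$-th unit vector and $\mathbf e_0=0$. Write $\Pi$ for the prior law of the layers and $Q(\mathbf M)$ for the prior predictive probability of $\mathbf M$.

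**Proposition 1.** *Given $\mathbf X_n$, the layers, $u$ and $N_0$ have joint law*

$$
\frac{n}{Q(\mathbf M)}\,f_u(N_0)\,\mathcal L(\nu;\mathbf M')\,\mathrm d\Pi\,\frac{\mathrm du}{u},\tag{2}
$$

*where $N_0$ ranges over $0$ and the observed frequencies. Given also these variables, the $x_j$ with $j\ge1$ are as follows. Those of the observed species are independent, with law $f_x(k)\nu(\mathrm dx)/\mu_k(\nu)$ for a species of frequency $k$. Those of the unobserved species form an independent Poisson process with intensity $e^{-x}\nu(\mathrm dx)$. Finally, $\sum_{j\ge0}x_j=G$, and the law of $G$ given $\mathbf X_n$ is $\mathrm{Gamma}(n,1)$.*

This is the usual latent variable representation; see Section S1.

## 3 Inference for arbitrary populations

**Theorem 1.** *Fix $\gamma\ge1$, $r\ge0$ and $s\ge1$, and use the prior $\mathrm{LPK}(\gamma)$. There are constants $\kappa,C,n_0$ such that, for every $n\ge n_0$ and every discrete distribution $p$, each of the following holds with probability at least $1-Cn^{-3}$:*

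*i) $\ |\mathfrak p^\sharp_{r,n}-\mathfrak p_{r,n}|\le \ell^\kappa n^{-1/2}$;*

*ii) for any given $m$ with $n\le m\le n\ell$,*

$$
|\mathfrak g^\sharp_{r,s}-\mathfrak g_{r,s}|\le \ell^\kappa\,\bar K_n^{\lambda/(1+\lambda)};
$$

*iii) for any given $m\ge n$,*

$$
|\mathfrak u^\sharp_{n,m}-\mathfrak u_{n,m}|\le Cm\left(\frac{\ell^\kappa}{n}\right)^{1/(1+\lambda)}.
$$

The proof is in Section S5. By Jensen's inequality, the posterior means have root mean squared errors of the same orders.

The lower bounds recalled in Section 1 show that i) for $r=0$, and iii) for fixed $\lambda>1$, are minimax up to logarithmic factors. The bound in iii) is $o(m)$ whenever $\lambda=o(\log n)$, so the optimal range of prediction is attained with no logarithmic loss. Statement ii) covers Q3 for every $r$. It also shows that the relevant sample size is the number of observed species, which may be far smaller than $n$.

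**Remark 1.** The PYP does not have these properties, however its parameters $(\alpha,\theta)$ are fitted. Given the parameters, its estimate of $\mathfrak p_{r,n}$ is $\hat{\mathfrak p}_{r,n}=(r-\alpha)M_r/(\theta+n)$ for $r\ge1$. Hence $\hat{\mathfrak p}_{2,n}/M_2\ge2\hat{\mathfrak p}_{1,n}/M_1$ under any empirical or hierarchical Bayes treatment. If $p$ is uniform on $n$ species, then $\mathfrak p_{r,n}=M_r/n$, which tends to $e^{-1}/r!$ in probability. The two estimation errors therefore cannot both tend to zero.

## 4 Inference for power-law populations

Let $\bar F_p(x)=\sum_j\mathbf 1(p_j>x)$. Following Favaro and Naulet (2023), let $\mathcal P(\alpha,L,L')$ be the class of distributions $p$ such that

$$
|\bar F_p(x)-Lx^{-\alpha}|\le L'\sqrt{x^{-\alpha}\log(e/x)},\qquad 0<x<1.\tag{3}
$$

These classes contain the Zipf distributions. By the law of the iterated logarithm in Balocchi et al. (2022, Section S12), they also contain almost every realization of a PYP with discount $\alpha$, for suitable random $L$ and $L'$.

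**Theorem 2.** *Fix $\gamma\ge21$, $r\ge0$, $s\ge1$ and a compact subset of $(0,1)\times(0,\infty)^2$, and use the prior $\mathrm{LPK}(\gamma)$. There are constants $\kappa,C,n_0$ with the following property. Let $(\alpha,L,L')$ lie in the compact set, let $p\in\mathcal P(\alpha,L,L')$, and let $m\ge n\ge n_0$ satisfy $\log(2\lambda)\le n^{\alpha/2}/\ell^\kappa$. Then, with probability at least $1-Cn^{-3}$,*

$$
|\mathfrak g^\sharp_{r,s}-\mathfrak g_{r,s}|\le V\,\frac{\ell^\kappa\log(2\lambda)}{n^{\alpha/2}},\qquad\text{where } V=\begin{cases}m^\alpha,&r=0,\\ n^\alpha,&r\ge1.\end{cases}
$$

The proof is in Section S6. Since $\mathfrak u_{n,m}$ is of order $m^\alpha$, its relative error is $n^{-\alpha/2}\log(2\lambda)$ up to logarithmic factors. Up to such factors, this rate and the range of $\lambda$ match the minimax lower bounds of Favaro and Naulet (2023).

With $\gamma=21$, Theorems 1 and 2 hold for one and the same prior. As an example, take $\alpha=1/2$ and $\lambda=9$, and ignore logarithms. Theorem 1 guarantees a relative error $n^{-1/20}$, and Theorem 2 improves it to $n^{-1/4}$. The posterior obtains this gain without being told that the tail is regular.

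## 5 A local likelihood inequality

Suppose that $\nu^\circ$ fits the small frequencies and that $\nu$ is arbitrary. The next theorem says that blending $\nu^\circ$ into the lower end of $\nu$ recovers a fixed fraction of the misfit of $\nu$ at small frequencies, and loses almost nothing elsewhere.

**Theorem 3.** *Let $\ell^{16}\le A\le2\ell^{16}$, $h=\lceil30\ell\rceil$ and $\chi(x)=\chi_h(x/(4A))$. Let $\nu,\nu^\circ$ be measures on $(0,\infty)$ with $\psi(\nu),\psi(\nu^\circ)\le n^2$, such that $\nu^\circ$ is at least Lebesgue measure on $(0,4A)$. Put $a_k=\mu_k(\nu)$ and $b_k=\mu_k(\nu^\circ)$. Let $\mathbf M$ be a sequence of nonnegative integers with $\sum_kM_k\le n$ and*

$$
(M_k-b_k)^2\le C_0\ell^2b_k,\qquad k\le3A.
$$

*Then, for $n$ large and a constant $C$ depending only on $C_0$,*

$$
\mathcal L\big((1-\chi)\nu+\chi\nu^\circ;\mathbf M\big)\ge\mathcal L(\nu;\mathbf M)\exp\Big\{\frac1{16}\sum_{k\le A/2}\frac{(a_k-b_k)^2}{a_k+b_k}-CA\ell^3\Big\}.
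$$

The proof is in Section S3. No assumption links $\nu$ to the data, and no fit is required at frequencies above $3A$.

The theorem also applies to maximizers of $\mathcal L$, which are a version of the nonparametric maximum likelihood estimator of Norris and Pollock (1998). Define

$$
\mathcal T(\lambda;\sigma)=\int f_x(r)\Pr[\mathrm{Poisson}(\lambda x)\ge s]\,\sigma(\mathrm dx).
$$

**Corollary 1.** *Let $\hat\nu$ maximize $\log\mathcal L(\cdot\,;\mathbf M)$ over all measures on $(0,\infty)$, up to an additive error of $1$. Then statements ii) and iii) of Theorem 1 hold with $\mathcal T(\lambda;\hat\nu)$ in place of the posterior draw.*

## 6 Discussion

Our results show that a BNP analysis of SSPs can exploit a power-law tail without depending on it. They have four limitations.

- The logarithmic exponents produced by the proofs are large, and the condition $\gamma\ge21$ reflects this. We have not addressed posterior computation or behaviour at practical sample sizes.
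- Optimality rests on published lower bounds for the missing mass and the number of unseen species. For the other targets we prove upper bounds only.
- The theorems give contraction rates, and do not assert frequentist coverage of credible intervals.
- Theorem 2 needs the approximation (3). For tails that approach a power law more slowly, we have only the guarantee of Theorem 1.

---

# Supplementary Material

## S1 Proof of Proposition 1

Let species $j$ arrive according to a Poisson process of rate $Y_j$. The labels of successive arrivals are i.i.d. from $(P_j)$. The time of the $n$-th arrival is $G/T$, with $G\sim\mathrm{Gamma}(n,1)$ independent of the labels and of $(Y_j)$. Given $T$, the density of this time at $u$ is $n/u$ times the probability of exactly $n$ arrivals in $[0,u]$.

The factor $n/u$ does not involve $(Y_j)$, so we may compute conditional laws at the fixed time $u$. By the marking theorem, the $x_j$ with $j\ge1$ and $k$ arrivals form independent Poisson processes with intensities $f_x(k)\nu(\mathrm dx)$, for $k\ge0$. Species $0$ has $\mathrm{Poisson}(u)$ arrivals, independently. All the assertions follow. ∎

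## S2 Auxiliary results

Throughout, $n$ is large. The constants $c,C>0$ may change from line to line, and do not depend on $n$, $m$ or $p$. We put

$$
A_0=\ell^{16},\qquad \nu^*=\sum_j\delta_{np_j},\qquad b_k^*=\mu_k(\nu^*)\le\psi(\nu^*)\le\bar K_n .
$$

An event is *negligible* if its probability is $O(n^{-3})$. Any event has probability at most $e\sqrt n$ times its probability when the sample size is $\mathrm{Poisson}(n)$. In that Poissonized model the frequencies are independent $\mathrm{Poisson}(np_j)$ variables.

Let $\varphi_k(x)=f_x(k)/(1-e^{-x})$. Then $\int_Bf_x(k)\sigma(\mathrm dx)\le\psi(\sigma)\sup_B\varphi_k$, and

$$
(\log\varphi_k)'(x)\ge(k-1)/x-1 .\tag{S1}
$$

We have $\varphi_k(x)\le(1+x)f_x(k-1)$ and $f_x(k)\le\exp\{-(x-k)^2/(2\max(x,k))\}$. Hence, for $A\in[A_0,2A_0]$ and $1\le k\le4A$,

$$
(1+x)\varphi_k(x)\le\begin{cases}e^{-cA},&|x-k|\ge A/20,\\ n^{-60},&|x-k|\ge C\sqrt{A\ell}.\end{cases}\tag{S2}
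$$

Finally, if $\mu_k(\sigma')\ge\mu_k(\sigma)$ whenever $M_k>0$, then for every $\nu$

$$
\mathcal L(\nu+\sigma';\mathbf M)\ge e^{\psi(\sigma)-\psi(\sigma')}\mathcal L(\nu+\sigma;\mathbf M).\tag{S3}
$$

**Lemma 1.** *Fix $u\le2n$ and a measure $\sigma$ on $(0,y_0]$ with $\psi(\sigma)\le n^2$.*

*i) Let $u\ge y_0+1$, let $\mathcal D$ be a finite set of positive integers, and put $q=|\mathcal D|+1$. With probability at least $\exp(-Cq\ell^\gamma)$, $q$ independent layers are all atomic and add a measure $\sigma'$ such that $\mu_k(\sigma')\ge\mu_k(\sigma)$ for $k\in\mathcal D$ and $\psi(\sigma')\le\psi(\sigma)+q+2$.*

*ii) If $y_0\ge A_0$ and $u\ge3y_0/2$, the same holds for all $k\ge1$, with $q=\lceil3y_0/2\rceil+2$.*

*Proof.* i) Apply Carathéodory's theorem to the map $x\mapsto(\varphi_k(x))_{k\in\mathcal D}$ under the measure $(1-e^{-x})\sigma(\mathrm dx)$. It gives points $t_i\in(0,y_0]$ and weights $z_i\ge0$, for $i\le q$, such that $\sum_iz_i=\psi(\sigma)$ and $\sum_iz_i\varphi_k(t_i)=\mu_k(\sigma)$ for $k\in\mathcal D$.

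Let $\varepsilon=n^{-3}$. Require layer $i$ to be atomic, with

$$
y\in[t_i+\varepsilon,t_i+2\varepsilon],\qquad S(1-e^{-y})\in[e^{2\varepsilon}z_i,\,e^{2\varepsilon}z_i+1].
$$

By (S1), $\varphi_k(y)\ge e^{-2\varepsilon}\varphi_k(t_i)$, which gives the inequalities for $\mu_k$. Also $\psi(\sigma')\le\psi(\sigma)+q+1$.

The requirement confines $\log(u/y)$ to a subinterval of $[0,5\ell]$ of length at least $\varepsilon/(2n)$. Given $y$, it confines $S$ to an interval of length at least $1$ that starts below $Cn^5$. It therefore has probability at least $\exp(-C\ell^\gamma)$.

ii) Use i) with $\mathcal D=\{1,\dots,\lceil3y_0/2\rceil\}$, and add one atom with $y\in[5y_0/4,3y_0/2]$ and $S\in[1,2]$. For $k\ge3y_0/2$, (S1) gives $\mu_k(\sigma)\le2n^2f_{y_0}(k)$. On the other hand,

$$
f_y(k)\ge e^{-y_0/4}(5/4)^kf_{y_0}(k)\ge e^{0.08y_0}f_{y_0}(k).\qquad∎
$$

**Lemma 2.** *There is an event $\Omega_n$, determined by $\mathbf X_n$ and with negligible complement under $p$, on which*

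$$
(M_k-b_k^*)^2\le C\ell^2(b_k^*+1)\ \text{ for } k\le n,\qquad Q(\mathbf M)\ge\exp(-C\sqrt n\,\ell^\gamma).
$$

*Proof.* The first bound follows from Poissonization and Bernstein's inequality.

Let $\mathcal D=\{k:M_k>0\}$, so that $|\mathcal D|\le\sqrt{2n}$. The Poissonized probability of $\mathbf M$ is the coefficient of $\prod_kz_k^{M_k}$ in $\prod_j\{f_{np_j}(0)+\sum_{k\in\mathcal D}f_{np_j}(k)z_k\}$. For positive $z_k$ it is at most

$$
\exp\Big\{-\psi(\nu^*)+\sum_{k\in\mathcal D}b_k^*z_k\Big\}\prod_{k\in\mathcal D}z_k^{-M_k}.
$$

Taking $z_k=M_k/b_k^*$ and using Stirling's formula gives

$$
\Pr\nolimits_p[\mathbf M]\le(e\sqrt n)^{|\mathcal D|+1}\mathcal L(\nu^*;\mathbf M).
$$

Bounds of this type appear in Anari et al. (2020). There are at most $e^{3\sqrt n}$ profiles, so $\Pr_p[\mathbf M]\ge e^{-4\sqrt n}$ outside a negligible event. Thus $\mathcal L(\nu^*;\mathbf M)\ge e^{-C\sqrt n\ell}$.

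Let $z=\max_jnp_j$, and let $k_0$ be the frequency of a species attaining this maximum. Outside a negligible event, $|k_0-z|\le C(\sqrt{z\ell}+\ell)$. Then $f_u(k_0)\ge e^{-C\ell^2}$ for $u\in[z+1,z+2]$. Also $\mathcal L(\nu^*;\mathbf M-\mathbf e_{k_0})\ge\mathcal L(\nu^*;\mathbf M)/n$.

Since (2) has total mass one, we obtain a lower bound on $Q(\mathbf M)$ by restricting to these $u$, to $N_0=k_0$ and to $I=|\mathcal D|+1$. Lemma 1 i) with $\sigma=\nu^*$, together with (S3), gives the second bound. ∎

The posterior probability of an event is at most its probability under the Bayesian model divided by $Q(\mathbf M)$. So, on $\Omega_n$,

$$
\text{events of Bayesian probability at most }C\exp(-c\sqrt n\,\ell^{\gamma+1})\text{ are negligible a posteriori.}\tag{S4}
$$

**Lemma 3.** *On $\Omega_n$, the complement of $\mathcal R=\{e^{-n}\le u\le2n,\ I\le n,\ \psi(\nu)\le3n\}$ is negligible a posteriori.*

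*Proof.* We show that each condition fails with Bayesian probability at most $Ce^{-cn}$, and apply (S4). This is clear for $I\le n$, and for $u\le2n$ because $u\le G$.

For the other two conditions we use the arrival process of Section S1. By (1), $T_\rho=\int w\rho(\mathrm dw)$ satisfies $\mathbb ET_\rho^{1/2}<\infty$. If $u<e^{-n}$, there is an arrival before time $e^{-n}$. This has probability at most $\mathbb E\min\{1,e^{-n}(1+T_\rho)\}\le Ce^{-n/2}$.

If $\psi(\nu)>3n$, then $u$ exceeds the time $v$ at which $\int(1-e^{-vw})\rho(\mathrm dw)=3n$. Fewer than $n$ species have then arrived by time $v$. Given $\rho$, the number of species $j\ge1$ that have arrived by time $v$ is $\mathrm{Poisson}(3n)$, so this has probability at most $e^{-cn}$. ∎

## S3 Proof of Theorem 3

We may assume that $\mathcal L(\nu;\mathbf M)>0$. Put

$$
\nu^t=(1-t\chi)\nu+t\chi\nu^\circ,\qquad d_k=\mu_k(\chi\nu^\circ)-\mu_k(\chi\nu),\qquad a_k^t=\mu_k(\nu^t)=a_k+td_k .
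$$

The function $g(t)=\log\mathcal L(\nu^t;\mathbf M)$ is concave on $[0,1]$, and

$$
g'(t)=\sum_{k\ge1}d_k\,\frac{M_k-a_k^t}{a_k^t}.\tag{S5}
$$

In Steps 1 to 4 we fix $t\in[1/2,1]$. Then $\nu^t\ge\chi\nu^\circ/2$, and both $\psi(\nu^t)$ and $|d_k|$ are at most $2n^2$. We use $(2/3)^h\le n^{-12}$, and we define

$$
\omega_k=\frac{(k+1)\cdots(k+h)}{A^h},\qquad w_k=\frac{\omega_k}{a_k^t},\qquad R=\lceil\ell^6\rceil,\qquad J=hR .
$$

*Step 1: large frequencies.* Let $k>2A$. Splitting the integral at $x=1.5A$ and using (S1),

$$
\mu_k(\chi\nu)\le n^{-12}a_k+n^2\varphi_k(1.5A).
$$

Since $2\log(19/15)>0.47$,

$$
\mu_k(\chi\nu^\circ)\ge3^{-h}\int_{1.9A}^{2A}f_x(k)\mathrm dx\ge3^{-h}e^{0.07A}f_{1.5A}(k)\ge n^2\varphi_k(1.5A).
$$

Hence $d_k\ge-n^{-12}a_k$, and so $d_k/a_k^t\ge-2n^{-12}$. The same splitting gives $\sum_{k>2A}\mu_k(\chi\nu^\circ)\le n^2(n^{-12}+e^{-cA})$. Consequently, for any $k_*\ge2A$, the terms of (S5) with $k>k_*$ sum to at least $-1$.

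*Step 2: the weights vary slowly.* We have $\int_0^zf_x(k)\mathrm dx\ge1/2$ for $z\ge A$ and $k\le0.9z$. Moreover $\chi\ge5^{-h}$ on $(0,4A)$ and $\chi\ge1/2$ on $(0,A]$. Therefore

$$
b_k\ge\tfrac12,\quad a_k^t\ge n^{-49}\quad(k\le3A);\qquad a_k^t\ge\tfrac18,\quad\omega_k\le n^{-12}\quad(k\le0.6A).\tag{S6}
$$

Split the integral

$$
a_{k+1}^t-a_k^t=\int\Big(\frac x{k+1}-1\Big)f_x(k)\nu^t(\mathrm dx)
$$

at $|x-k|=C\sqrt{A\ell}$. By (S2) and (S6), $a_{k+1}^t/a_k^t=1+O(\sqrt{\ell/A})$ for $A/2\le k\le3A$. In the same range $\omega_{k+1}/\omega_k=1+O(\ell/A)$. Since $J\sqrt{\ell/A}\to0$, both $a_k^t$ and $w_k$ change by a factor of at most $2$ over any $J$ consecutive steps in $[A/2,3A]$.

*Step 3: the sequence $d_k$ is smooth.* For $|\xi|\le\pi$ let

$$
\Psi(\xi)=\Big(\frac{\sin(R\xi/2)}{R\sin(\xi/2)}\Big)^2 .
$$

This is the characteristic function of a symmetric integer variable bounded by $R-1$. It satisfies $0\le\Psi\le1$, $|\xi|\Psi\le\pi/R$ and $1-\Psi\le R^2\xi^2/2$. Define coefficients $\zeta_j,\zeta_j'$, for $|j|\le J$, by

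$$
\sum_j\zeta_je^{ij\xi}=(e^{ih\xi}-1)\{1-(1-\Psi)^h\},\qquad\sum_j\zeta_j'e^{ij\xi}=(e^{ih\xi}-1)(1-\Psi)^h .
$$

Then $d_{k+h}-d_k=\sum_j(\zeta_j+\zeta_j')d_{k+j}$ for $k>J$. The first trigonometric polynomial is bounded by $h|\xi|\cdot h\Psi\le\pi h^2/R$, so $\sum_j\zeta_j^2\le(\pi h^2/R)^2$.

Let $0.6A\le k\le2.5A$. The characteristic function of $f_x$ has modulus at most $e^{-2x\xi^2/\pi^2}$. Fourier inversion therefore gives, for $x\ge A/2$,

$$
\Big|\sum_j\zeta_j'f_x(k+j)\Big|\le2\sup_\xi\,(R^2\xi^2/2)^he^{-2x\xi^2/\pi^2}\le2\Big(\frac{CR^2h}{A}\Big)^h\le(C\ell^{-3})^h .
$$

For $x<A/2$ we use $\sum_j|\zeta_j'|\le2^{h+1}$ and (S2). It follows that $|\sum_j\zeta_j'd_{k+j}|$ is smaller than any fixed negative power of $n$. The weights $w_k$, for $k\le3A$, are bounded by a fixed power of $n$.

Put $\mathcal E(i)=1+\sum_{k\le i}w_kd_k^2$, and let $2A\le k_*\le2.5A$. For $k\ge0.6A$ apply the Cauchy–Schwarz inequality to $\sum_j\zeta_jd_{k+j}$, followed by Step 2. For $k<0.6A$ use $w_k\le8n^{-12}$. This gives

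$$
\sum_{k\le k_*}w_k(d_{k+h}-d_k)^2\le1+C\frac{h^4J}{R^2}\mathcal E(k_*+J)\le1+\frac C\ell\,\mathcal E(k_*+J).
$$

Now $1\le\mathcal E\le n^C$ on $[1,3A]$, while $A/J$ is of order $\ell^9$. So $\mathcal E$ cannot double at every step of length $J$, and we may choose $k_*$ with $\mathcal E(k_*+J)\le2\mathcal E(k_*)$. For this choice, the inequality $|xy|\le x^2/4+y^2$ yields

$$
\Big|\sum_{k\le k_*}w_kd_k(d_{k+h}-d_k)\Big|\le\frac12\sum_{k\le k_*}w_kd_k^2+2 .\tag{S7}
$$

*Step 4: a lower bound on the derivative.* The function $\{1+(x/A)^h\}\chi(x)$ equals $1$ on $(A/4,4A)$. It is within $4^{-h}$ of $1$ on $(0,A/4]$, and it vanishes on $[4A,\infty)$. Also $(x/A)^hf_x(k)=\omega_kf_x(k+h)$. By (S2), for $\sigma\in\{\nu,\nu^\circ\}$ and $k\le2.5A$,

$$
\big|\mu_k(\sigma)-\mu_k(\chi\sigma)-\omega_k\mu_{k+h}(\chi\sigma)\big|\le1/n .\tag{S8}
$$

Take $\sigma=\nu^\circ$. By (S6) and Step 2,

$$
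b_k\le4(a_k^t+\omega_ka_{k+h}^t)\le C(1+\omega_k)a_k^t .
$$

Subtracting the two cases of (S8), and using the assumption on $\mathbf M$, we obtain

$$
M_k-a_k^t=(1-t+\omega_k)d_k+\omega_k(d_{k+h}-d_k)+e_k,\qquad e_k^2\le C\ell^2(1+\omega_k)a_k^t .
$$

Insert this in (S5), and apply Step 1 and (S7). With $v_k=1-t+\omega_k/2\ge(1-t)(1+\omega_k)$, we get

$$
g'(t)\ge-3+\sum_{k\le k_*}\frac{v_kd_k^2+d_ke_k}{a_k^t}.
$$

Since $d_ke_k\ge-v_kd_k^2/2-e_k^2/(2v_k)$, it follows that

$$
g'(t)\ge\frac{1-t}2\sum_{k\le A/2}\frac{d_k^2}{a_k^t}-\frac{CA\ell^2}{1-t},\qquad\frac12\le t<1 .\tag{S9}
$$

*Step 5: integration.* For $k\le A/2$, (S6) and (S8) give $|b_k-a_k-d_k|\le1$. Also $a_k^{1/2}\le a_k+b_k$, where the superscript means $t=1/2$, and $a_k+b_k\ge1/2$. By concavity and (S9),

$$
g(1/2)-g(0)\ge\frac{g'(1/2)}2\ge\frac1{16}\sum_{k\le A/2}\frac{(a_k-b_k)^2}{a_k+b_k}-CA\ell^2 .
$$

By Step 1 and (S6), $g'(t)\ge-n^{C_1}$ on $[1/2,1]$ for some constant $C_1$. Use this bound on $[1-n^{-C_1},1]$ and (S9) on the rest of $[1/2,1]$. This gives $g(1)-g(1/2)\ge-CA\ell^3$. ∎

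## S4 Posterior concentration at small frequencies

Define

$$
D=\ell^{\gamma+20},\qquad\mathcal H(\nu)=\sum_{k\le A_0/2}\frac{(\mu_k(\nu)-b_k^*)^2}{\mu_k(\nu)+b_k^*+1}.
$$

**Proposition 2.** *On $\Omega_n$, the event $\{\mathcal H(\nu)>D\}$ is negligible a posteriori.*

*Proof.* By Lemma 3 it suffices to consider $\mathcal B=\mathcal R\cap\{\mathcal H(\nu)>D\}$. Let $\nu^\circ$ be $\nu^*$ plus Lebesgue measure on $(0,8A_0)$. For $k\le6A_0$ we have $\mu_k(\nu^\circ)-b_k^*\in[1/2,1]$. By Lemma 2, Theorem 3 applies to $\mathbf M'$ for every value of $N_0$ and every $A\in[A_0,2A_0]$. On $\mathcal B$ it gives

$$
\mathcal L(\nu^1;\mathbf M')\ge e^{D/40}\mathcal L(\nu;\mathbf M'),\qquad\nu^1=(1-\chi)\nu+\chi\nu^\circ .\tag{S10}
$$

*The case $u\ge12A_0$.* Fix $u$ and $N_0$. Let $q=\lceil12A_0\rceil+2$, and obtain $\tilde\nu$ by applying $q+1$ further independent layers to $\nu$. Because $I$ is geometric,

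$$
\mathbb E_\Pi\mathcal L(\nu;\mathbf M')\ge2^{-q-1}\mathbb E_\Pi\mathcal L(\tilde\nu;\mathbf M').
$$

Require the first new layer to be stable, with $y\in[4A_0,8A_0]$, $H=\lceil30\ell\rceil$, $S\le1$ and $\beta\le1/2$. This has probability at least $\exp(-C\ell^\gamma)$. With $A=y/4$, the layer turns $\nu$ into $(1-\chi)\nu$ plus a measure whose $\psi$ is at most $CA_0$.

Given this layer, require the other $q$ layers to be as in Lemma 1 ii), with $\sigma=\chi\nu^\circ$ and $y_0=8A_0$. By (S3), we then have $\mathcal L(\tilde\nu;\mathbf M')\ge e^{-CA_0}\mathcal L(\nu^1;\mathbf M')$. Together with (S10),

$$
\mathbb E_\Pi\mathcal L(\nu;\mathbf M')\ge\exp(D/40-CA_0\ell^\gamma)\,\mathbb E_\Pi[\mathbf 1_{\mathcal B}\mathcal L(\nu;\mathbf M')].
$$

By (2), the posterior probability of $\mathcal B$ given $(u,N_0)$ is at most $e^{-D/50}$.

*The case $e^{-n}\le u<12A_0$.* Take $A=A_0$. Let $\mathcal L^*$ be the supremum of $\mathcal L(\sigma;\mathbf M)$ over measures $\sigma$ on $(0,12A_0]$ with $\psi(\sigma)\le n^2$. On $\mathcal B$, the measure $\nu^1+\delta_u$ belongs to this class. A Poisson process with intensity $\delta_u$ has exactly one point with probability $e^{-1}$, so

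$$
f_u(N_0)\mathcal L(\nu^1;\mathbf M')\le e\,\mathcal L(\nu^1+\delta_u;\mathbf M)\le e\,\mathcal L^* .
$$

By (2) and (S10), this part of $\mathcal B$ has posterior probability at most $Cn^3e^{-D/40}\mathcal L^*/Q(\mathbf M)$.

To bound $Q(\mathbf M)$ from below, restrict (2) to $N_0=0$ and $u\in[18A_0,19A_0]$. Lemma 1 ii) with $y_0=12A_0$, together with (S3), gives $Q(\mathbf M)\ge\exp(-CA_0\ell^\gamma)\mathcal L^*$. This completes the proof. ∎

On $\Omega_n\cap\{\mathcal H(\nu)\le D\}$, solving a quadratic inequality gives

$$
|\mu_k(\nu)-b_k^*|+|M_k'-b_k^*|\le CD\sqrt{b_k^*+1}\le CD\sqrt{\bar K_n},\qquad k\le A_0/2.\tag{S11}
$$

## S5 Proofs of Theorem 1 and Corollary 1

From now on we work on $\Omega_n\cap\mathcal R\cap\{\mathcal H(\nu)\le D\}$.

**Lemma 4.** *Let $m\ge n$, $\mathcal T=\mathcal T(\lambda;\nu)$ and $\mathcal T^*=\mathcal T(\lambda;\nu^*)$. Outside a negligible event,*

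$$
|\mathfrak g_{r,s}-\mathcal T^*|\le C\big(\sqrt{\mathcal T^*\log m}+\log m\big),
$$

$$
|\mathfrak g^\sharp_{r,s}-\mathcal T|\le C\big(\sqrt{\ell\mathcal T}+\mathcal T\sqrt{\ell/n}+D\sqrt{\bar K_n}\big).
$$

*Proof.* If both sample sizes are Poissonized, $\mathfrak g_{r,s}$ is a sum of independent Bernoulli variables with mean $\mathcal T^*$. Undoing the Poissonization costs a factor of at most $e^2m$. The first bound follows from Bernstein's inequality.

For the second, generate the posterior future sample from independent Poisson processes of rates $x_j$. The $m$-th arrival occurs at time $G'/G$, with $G'\sim\mathrm{Gamma}(m,1)$. Outside a negligible event, this time lies between $\lambda(1-\eta)$ and $\lambda(1+\eta)$, where $\eta=C\sqrt{\ell/n}$.

Let $Z(v)$ count the species $j\ge1$ with observed frequency $r$ and at least $s$ arrivals by time $v$. Then

$$
Z(\lambda(1-\eta))\le\mathfrak g^\sharp_{r,s}\le Z(\lambda(1+\eta))+1 .
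$$

By Proposition 1, $Z(v)$ is conditionally Poisson with mean $\mathcal T(v;\nu)$ if $r=0$. If $r\ge1$, it is conditionally Binomial with parameters $M_r'$ and $\mathcal T(v;\nu)/\mu_r(\nu)$, so its mean is within $|M_r'-\mu_r(\nu)|$ of $\mathcal T(v;\nu)$.

Finally, $0\le v\,\partial_v\mathcal T(v;\nu)\le s\,\mathcal T(v;\nu)$, because $v\,\partial_v\Pr[\mathrm{Poisson}(vx)\ge s]=sf_{vx}(s)$. Bernstein's inequality and (S11) give the result. ∎

Define

$$
\Delta=\ell^{\gamma+53}\sqrt{\bar K_n},\qquad\Lambda=\int xe^{-x/\ell^2}\nu^*(\mathrm dx),\qquad\vartheta=\frac2{1+\lambda},\qquad\Theta=(\Lambda+\Delta)^{1-\vartheta}\Delta^\vartheta .
$$

We have $\Lambda\le n$. We also have $\Lambda\le\ell^2\bar K_n$, since $xe^{-x/\ell^2}\le\ell^2(1-e^{-x})$.

**Lemma 5.** *If $\psi(\nu)\le3n$, $\mathcal H(\nu)\le D$ and $\lambda\ge1$, then*

$$
|\mathcal T(\lambda;\nu)-\mathcal T(\lambda;\nu^*)|\le C\lambda^s\ell^{r+s-1}\Theta .
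$$

*Proof.* Let $\sigma=\nu-\nu^*$ and $\varrho=1-\ell^{-2}$. The function

$$
\Phi(z)=\int xe^{-x(1-\varrho z)}\sigma(\mathrm dx)
$$

is analytic for $\operatorname{Re}z<1/\varrho$. For $|z|\le1$ it equals $\sum_{k\ge1}k\mu_k(\sigma)(\varrho z)^{k-1}$. By (S11), the terms with $k\le A_0/2$ contribute at most $CA_0^2D\sqrt{\bar K_n}$. The others contribute at most $4n\sup_{k>A_0/2}k\varrho^{k-1}\le1$. Thus $|\Phi|\le\Delta$ on the unit disc. For $\operatorname{Re}z\le1$,

$$
|\Phi(z)|\le\int xe^{-x/\ell^2}(\nu+\nu^*)(\mathrm dx)=2\Lambda+\Phi(1)\le2(\Lambda+\Delta).
$$

The map $z\mapsto2/(1-z)$ sends the half-plane $\operatorname{Re}z<1$ onto the right half-plane. It sends the unit disc onto the points with real part greater than $1$. The three-lines theorem therefore gives

$$
|\Phi(z)|\le2(\Lambda+\Delta)\Big(\frac\Delta{\Lambda+\Delta}\Big)^{\min\{1,\operatorname{Re}(2/(1-z))\}},\qquad\operatorname{Re}z<1 .
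$$

Within distance $1/\ell$ of the segment $[-\lambda/\varrho,0]$, the exponent is at least $\vartheta-C/\ell$. Since $(\Lambda+\Delta)/\Delta\le n+1$, we have $|\Phi|\le C\Theta$ there. Cauchy's estimate then gives $|\Phi^{(i)}|\le Ci!\,\ell^i\Theta$ on the segment.

To conclude, write $\Pr[\mathrm{Poisson}(\lambda x)\ge s]=\int_0^\lambda xf_{vx}(s-1)\mathrm dv$. With $i=r+s-1$, this gives

$$
\mathcal T(\lambda;\sigma)=\frac{\varrho^{-i}}{r!(s-1)!}\int_0^\lambda v^{s-1}\Phi^{(i)}(-v/\varrho)\,\mathrm dv .\qquad∎
$$

*Proof of Theorem 1 ii) and iii).* Let $n\le m\le n\ell$. For every measure $\sigma$ we have $\mathcal T(\lambda;\sigma)\le\lambda(r+1)\mu_{r+1}(\sigma)$. By (S11), both $\mathcal T$ and $\mathcal T^*$ are at most $C\lambda D\bar K_n$. The two errors in Lemma 4 are therefore at most $C\lambda\Delta\le C\lambda\Theta$. With Lemma 5,

$$
|\mathfrak g^\sharp_{r,s}-\mathfrak g_{r,s}|\le C\lambda^s\ell^{r+s-1}\Theta .
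$$

The bound $\Lambda\le\ell^2\bar K_n$ gives $\Theta\le2\ell^{\gamma+53}\bar K_n^{1-\vartheta/2}$, which proves ii). The bounds $\Lambda\le n$ and $\bar K_n\le n$ give $\Theta\le2n(\ell^{2\gamma+106}/n)^{\vartheta/2}$, which proves iii) for $m\le n\ell$. For larger $m$, iii) is trivial with $C\ge e$, since both quantities lie in $[0,m]$. ∎

*Proof of Theorem 1 i).* For $x>\ell^2$, the quantity $(1+x)f_x(r)$ is smaller than any fixed negative power of $n$. So, outside a negligible event, no species with $np_j>\ell^2$ has frequency $r$. Poissonization and Bernstein's inequality for the other species give

$$
n\mathfrak p_{r,n}=(r+1)b_{r+1}^*+O(\ell^2\sqrt n).
$$

On the posterior side, $G\mathfrak p^\sharp_{r,n}$ is the sum of the $x_j$ over species with frequency $r$. Put $\Gamma=\sqrt n\,\ell^{\gamma+1}$. Under the Bayesian model, the probability that some species with $P_j\ge\Gamma/n$ has frequency $r$ is at most $n^{r+1}e^{-\Gamma/2}$. By (S4), we may assume that every term of the sum is at most $2\Gamma$. This bounds the contribution of species $0$. For the other species there are two cases.

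Suppose first that $r=0$ or $\mu_r(\nu)\ge1$. By Proposition 1, outside a negligible event no term exceeds $\ell^2$. Let

$$
\iota=\int_{(0,\ell^2]}xf_x(r)\nu(\mathrm dx)=(r+1)\mu_{r+1}(\nu)+o(1).
$$

The sum of the terms not exceeding $\ell^2$ has conditional mean $\iota$ if $r=0$. If $r\ge1$, its conditional mean is $\iota M_r'/\mu_r(\nu)=\iota+O(\ell^2|M_r'-\mu_r(\nu)|)$. By Bernstein's inequality, the sum is within $C\ell^3\sqrt n$ of this mean, outside a negligible event.

Suppose next that $r\ge1$ and $\mu_r(\nu)<1$. Then $\mathcal H(\nu)\le D$ forces $b_r^*\le CD$, so $M_r'\le CD$ and the sum is at most $CD\Gamma$. In this case $(r+1)\mu_{r+1}(\nu)\le\ell^2+1$.

In both cases (S11) gives $G\mathfrak p^\sharp_{r,n}=(r+1)b_{r+1}^*+O(D\Gamma\ell)$. Since $\mathfrak p^\sharp_{r,n}\le1$, and $|G-n|\le C\sqrt{n\ell}$ outside a negligible event, i) follows. ∎

*Proof of Corollary 1.* Halving $\hat\nu$ increases $\log\mathcal L$ by at least $\psi(\hat\nu)/2-n\log2$. Hence $\psi(\hat\nu)\le3n$. On $\Omega_n$, Theorem 3 with the measure $\nu^\circ$ of Section S4 gives $\mathcal H(\hat\nu)\le CA_0\ell^3\le D$. For $m\le n\ell$, Lemma 5 and the first bound of Lemma 4 now apply as above. For $m>n\ell$, use $\mathcal T(\lambda;\hat\nu)\le\lambda\mu_1(\hat\nu)\le3m$ when $(r,s)=(0,1)$. ∎

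## S6 Proof of Theorem 2

Constants may now depend on the compact set. Let $\nu^\alpha(\mathrm dx)=\alpha Ln^\alpha x^{-1-\alpha}\mathrm dx$. Then

$$
\mu_k(\nu^\alpha)=\alpha Ln^\alpha\,\frac{\Gamma(k-\alpha)}{k!}\asymp n^\alpha k^{-1-\alpha},
$$

where $\Gamma(\cdot)$ is the Gamma function. Put $\delta(x)=\nu^*((x,\infty))-\nu^\alpha((x,\infty))$. By (3) for $x<n$, and directly for $x\ge n$,

$$
\delta(x)^2\le C(n/x)^\alpha\{\ell+\log_+(1/x)\}.\tag{S12}
$$

Also $\bar K_n\le\sum_j\min(1,np_j)\le Cn^\alpha$.

*Step 1: a stable measure fits the small frequencies.* Integration by parts gives

$$
b_k^*-\mu_k(\nu^\alpha)=\int\delta(x)f_x(k)\frac{k-x}x\,\mathrm dx .
$$

We have $\int f_x(k)(k-x)^2x^{-1}\mathrm dx=1$. By the Cauchy–Schwarz inequality and (S12),

$$
(b_k^*-\mu_k(\nu^\alpha))^2\le\int\delta(x)^2f_x(k)\frac{\mathrm dx}x\le C\ell\,\mu_k(\nu^\alpha).\tag{S13}
$$

Call a layer *good* if it is stable and

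$$
y\in[4A_0,8A_0],\qquad H=\lceil30\ell\rceil,\qquad|\beta-\alpha|\le\frac1n,\qquad\Big|\frac{Sy^\beta}{\alpha Ln^\alpha}-1\Big|\le\frac1n .
$$

For a good layer, the measure $\nu^\circ(\mathrm dx)=Sy^\beta x^{-1-\beta}\mathrm dx$ satisfies $\mu_k(\nu^\circ)=\mu_k(\nu^\alpha)\{1+O(\ell/n)\}$ for $k\le6A_0$. It is at least Lebesgue measure on $(0,y)$, and $\psi(\nu^\circ)\le Cn^\alpha$. By (S13) and Lemma 2, Theorem 3 applies to $\mathbf M'$ on $\Omega_n$, with $A=y/4$. Hence

$$
\text{applying a good layer to }\nu\text{ with }\psi(\nu)\le3n\text{ multiplies }\mathcal L(\nu;\mathbf M')\text{ by at least }e^{-C\ell^{19}}.\tag{S14}
$$

*Step 2: the variable $u$ is large.* By (3), $\max_jp_j\ge2c_0$ for a constant $c_0>0$. Outside a negligible event, some observed frequency is therefore at least $i=\lceil c_0n\rceil$.

Under the Bayesian model, if $u<\sqrt n$ and $G\ge n/2$, then every $P_j\le u/G\le2/\sqrt n$. For such a population, a frequency of at least $i$ occurs with probability at most

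$$
\binom ni\sum_jP_j^i\le2^n(2/\sqrt n)^{i-1}\le e^{-n}.
$$

By (S4), the event $\{u<\sqrt n\}$ is negligible a posteriori.

*Step 3: no layer is located among the rare species.* Fix $N_0$ and $u\in[\sqrt n,2n]$, and put $t_0=\log(u/(4A_0))\ge\ell/3$. Call a layer *low* if $y\le A_0/4$. The prior probabilities of the two kinds of layer satisfy

$$
\pi_{\rm good}\ge n^{-C}e^{-t_0^\gamma},\qquad\pi_{\rm low}\le Ce^{-(t_0+2)^\gamma}.
$$

Condition on $I=i\le n$, and fix $j\le i$. Let $\tilde\nu$ be obtained from $\nu$ by applying an independent layer conditioned to be good. Layers act pointwise in $x$. A low layer acts only on $(0,A_0/4]$, and a good layer overwrites that interval completely. So, if layer $j$ is low, $\tilde\nu$ equals the measure $\tilde\nu_{-j}$ obtained by omitting layer $j$. By (S14) and independence,

$$
\begin{aligned}
\mathbb E_\Pi\big[\mathbf 1(\text{layer }j\text{ is low},\ \psi(\nu)\le3n)\,\mathcal L(\nu;\mathbf M')\mid I=i\big]
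&\le e^{C\ell^{19}}\pi_{\rm low}\,\mathbb E_\Pi[\mathcal L(\tilde\nu_{-j};\mathbf M')\mid I=i]\\
&\le e^{C\ell^{19}}\frac{\pi_{\rm low}}{\pi_{\rm good}}\,\mathbb E_\Pi[\mathcal L(\nu;\mathbf M')\mid I=i].
\end{aligned}
$$

The last inequality holds because $\tilde\nu_{-j}$ has the law of the result of $i$ layers, given that the last one is good.

Sum over $j$. By (2), the conditional posterior probability that $\mathcal R$ holds and some layer is low is at most

$$
\exp\{C\ell^{19}-2\gamma(\ell/3)^{\gamma-1}\}.
$$

This is negligible because $\gamma\ge21$.

*Step 4: the posterior tail.* Suppose that no layer is low. On $(0,A_0/64]$, atomic layers then have no effect, and every stable layer overwrites the interval completely. So on this interval

$$
\nu(\mathrm dx)=Bx^{-1-\beta}\mathrm dx
$$

for some $B\ge0$ and $\beta\in(0,1)$. From $\psi(\nu)\le3n$ we get $B\le Cn$. Therefore $\mu_k(\nu)=B\,\Gamma(k-\beta)/k!+O(1/n)$ for $k=1,2$.

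Put $\varepsilon_n=Dn^{-\alpha/2}$. By (S11) and (S13), $\mu_k(\nu)=\mu_k(\nu^\alpha)\{1+O(\varepsilon_n)\}$ for $k=1,2$. Taking the ratio of these two relations, and then using the first, gives

$$
|\beta-\alpha|\le C\varepsilon_n,\qquad B=\alpha Ln^\alpha\{1+O(\varepsilon_n)\}.\tag{S15}
$$

*Step 5: conclusion.* Take $\kappa\ge\gamma+21$, so that $\varepsilon_n\log(2\lambda)\le1$. Let $\phi(x)=f_x(r)\Pr[\mathrm{Poisson}(\lambda x)\ge s]$. We have $\phi\le f_x(r)$ for all $r$, and $\phi\le e^{-x}\min(1,\lambda x)$ for $r=0$. It follows that $\mathcal T(\lambda;\nu^\alpha)\le CV$.

The range $x>A_0/64$ contributes at most $1$ to the integrals of $\phi$ against $\nu$, $\nu^\alpha$ and $Bx^{-1-\beta}\mathrm dx$. By (S15) and the mean value theorem,

$$
\begin{aligned}
|\mathcal T(\lambda;\nu)-\mathcal T(\lambda;\nu^\alpha)|
&\le2+C\varepsilon_nn^\alpha\int\phi(x)(1+|\log x|)\,e^{C\varepsilon_n|\log x|}\,x^{-1-\alpha}\mathrm dx\\
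&\le C\varepsilon_nV\log(2\lambda).
\end{aligned}
$$

Next, with the convention $f_x(-1)=0$,

$$
|\phi'(x)|\le f_x(r-1)+f_x(r)+\lambda f_{\lambda x}(s-1)f_x(r).
$$

Integrate by parts and use (S12). In the last term, substitute $z=\lambda x$ if $r=0$, and use $f_x(r)\le\min(1,x)$ if $r\ge1$. This gives

$$
|\mathcal T(\lambda;\nu^*)-\mathcal T(\lambda;\nu^\alpha)|=\Big|\int\delta(x)\phi'(x)\mathrm dx\Big|\le C\sqrt{V\log m}.
$$

Since $V\ge n^\alpha$ and $\log m\le C\ell\log(2\lambda)$, this is at most $C\varepsilon_nV\log(2\lambda)$. In particular $\mathcal T,\mathcal T^*\le CV$. As $\bar K_n\le Cn^\alpha$, both errors in Lemma 4 are also at most $C\varepsilon_nV\log(2\lambda)$. Adding the four bounds proves the theorem. ∎
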